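\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\lfix}[1]{\operatorname{lfix}(#1)}
\newcommand{\rfix}[1]{\operatorname{rfix}(#1)}

\begin{document}

\title[The quiver of a finite $\JJ$-trivial monoid]
{On the quiver of a finite $\JJ$-trivial monoid: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2010, Denton, Hivert, Schilling, and Thi\'ery proved that the Cartan
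matrix and the quiver of the algebra of a finite $\JJ$-trivial monoid $M$
are obtained by counting suitable elements of $M$.

We give a short, self-contained proof, valid over any commutative ring. The
space of arrows between two vertices has the form $(I\cap J)/IJ$ for two
ideals $I$ and $J$. Multiplying these ideals by the corresponding idempotents
of $M$ does not change the quotient, and turns them into the linear spans of
two subsets $U$ and $V$ of $M$. The arrows are therefore the elements of
$(U\cap V)\setminus UV$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Norton~\cite{Norton}, the simple and projective modules of
the $0$-Hecke algebra have been known to be governed by descent sets. The
same is true of its quiver, by Duchamp--Hivert--Thibon~\cite{DHT} in type $A$
and Fayers~\cite{Fayers} in general. Denton, Hivert, Schilling, and
Thi\'ery~\cite{DHST} extended these results to the algebra of any finite
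$\JJ$-trivial monoid $M$. They attach to each element of $M$ two idempotents,
its left and right symbols, which take the place of the descent sets. Their
main result is that the Cartan invariants count the elements with prescribed
symbols, and that the arrows of the quiver correspond to those among them
which are not idempotent and have only trivial factorizations.

The statement on the Cartan matrix follows quickly from triangularity. The
difficulty lies in the quiver, for which several proofs are known. The one
in~\cite{DHST} bounds the dimension of $\rad/\rad^2$ from both sides. It
constructs a two-dimensional module for each prospective arrow, and then uses
triangularity arguments for independence, for spanning, and for locating the
ends of the arrows. Margolis and Steinberg gave two further proofs, for
larger classes of monoids. In~\cite{MS12} they compute derivations modulo
inner derivations, while in~\cite{MS17} they first construct the
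indecomposable projective modules and determine their radicals.
See~\cite[Chapter~17]{Steinberg.book} for a textbook account. Very recently,
Steinberg~\cite{Steinberg.2026} treated $\RR$-trivial semigroups over
$\mathbb{Z}$. He obtains spanning by calculations modulo $\rad^2$ and
independence by constructing derivations, in three cases according to the
relative position of the two vertices.

Our purpose is to show that, for $\JJ$-trivial monoids, none of these
constructions is needed. Let $e$ and $f$ be idempotents of $M$, let $I_e$ and
$I_f$ be the annihilators of the associated simple modules, and put
$U=eM\setminus\{e\}$ and $V=Mf\setminus\{f\}$. The proof consists of the two
isomorphisms
\begin{equation*}
  \text{space of arrows from $e$ to $f$}
  \ \cong\ \frac{I_e\cap I_f}{I_eI_f}
  \ \cong\ \frac{\K(U\cap V)}{\K(UV)}\,,
\end{equation*}
which are instances of the same elementary fact about rings
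(Lemma~\ref{lemma.ring}). On the right, numerator and denominator are both
spanned by elements of $M$. Spanning and independence are thus automatic, and
all pairs $(e,f)$ are treated alike.

Several ingredients come from earlier work. The bimodule $(I\cap J)/IJ$ and
its connection with extensions are classical in the theory of links between
prime ideals (see e.g.~\cite{Mueller,Jategaonkar}). The idea of looking for
the arrows in $eMf$, after discarding a product of ideals, is found
in~\cite{MS12}. The closest precedent for our argument
is~\cite[Section~5.2]{Steinberg.2026}, where the
identity~\eqref{equation.sandwich} below, multiplied on both sides by
primitive idempotents, serves in the spanning half of the proof. What appears
to be new is to apply this identity to the ideals $I_e$ and $I_f$ themselves
and to combine it with the equalities $eI_e=\K U$ and $I_ff=\K V$, so that it
gives the whole theorem.

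Section~\ref{section.background} contains the known facts on symbols and
simple modules which are needed to state the results. In
Section~\ref{section.main} we obtain the Cartan matrix and then the quiver,
including the explicit bases given in~\cite{DHST}. The only result that we
quote without proof is the lifting of idempotents modulo a nilpotent ideal,
which is already part of the definition of these invariants.

\section{Background and Notation}
\label{section.background}

The material of this section is standard and can be found in~\cite{DHST}; we
include the proofs so that nothing below depends on that paper.

Let $M$ be a finite monoid, and write $x\le_\JJ y$ when $x\in MyM$. We assume
throughout that $M$ is \emph{$\JJ$-trivial}, meaning that $\le_\JJ$ is a
partial order. The set of idempotents of $M$ is denoted by $E$. The powers of
any $x\in M$ decrease, and so stabilize at an idempotent $x^\omega$.

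Let $\K$ be a nonzero commutative ring, for example a field, and let
$A=\K M$ be the monoid algebra. For $X,Y\subseteq M$, we write $\K X$ for the
linear span of $X$ in $A$, and $XY$ for the set of products $xy$ with
$x\in X$ and $y\in Y$.

\subsection{Left and right symbols}

Since $x\ge_\JJ xu_1\ge_\JJ xu_1u_2\ge_\JJ\cdots$, antisymmetry gives
\begin{equation}
  \label{equation.fix}
  xu_1\cdots u_k=x
  \quad\Longleftrightarrow\quad
  xu_i=x \ \text{ for all $i$,}
\end{equation}
and likewise on the left.

\begin{proposition}
  \label{proposition.symbols}
  For each $x\in M$ there are unique idempotents $\lfix x$ and $\rfix x$, the
  \emph{left} and \emph{right symbols} of $x$, such that for all $u\in M$
  \begin{equation*}
    ux=x \iff \lfix x\le_\JJ u
    \qquad\text{and}\qquad
    xu=x \iff \rfix x\le_\JJ u\,.
  \end{equation*}
  An idempotent is equal to both of its symbols.
\end{proposition}

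\begin{proof}
  By symmetry we consider only the right side. Let $r$ be the product, in any
  order, of all the elements of the submonoid $N=\{u\in M\mid xu=x\}$. Then
  $r$ is the least element of $N$. In particular $r\le_\JJ r^2\le_\JJ r$, so
  that $r$ is idempotent. By~\eqref{equation.fix}, every $u\ge_\JJ r$ lies in
  $N$. Thus $N=\{u\mid r\le_\JJ u\}$, and this property determines $r$. If $x$
  is idempotent, then $x\in N$, whence $r\le_\JJ x=xr\le_\JJ r$.
\end{proof}

\begin{example}[The $0$-Hecke monoid $H_0(\mathfrak S_3)$]
  This monoid is generated by two idempotents $\pi_1$ and $\pi_2$ subject to
  $\pi_1\pi_2\pi_1=\pi_2\pi_1\pi_2=:w$. It has four idempotents
  $1,\pi_1,\pi_2,w$. Its two other elements are $\pi_1\pi_2$, with left and
  right symbols $\pi_1$ and $\pi_2$, and $\pi_2\pi_1$, with symbols $\pi_2$
  and $\pi_1$.
\end{example}

\subsection{Simple modules and radical}

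For $e\in E$ and $u\in M$, the conditions $eu=e$, $e\le_\JJ u$, and $ue=e$
are equivalent by Proposition~\ref{proposition.symbols}. Set $\chi_e(u):=1$
if they hold and $\chi_e(u):=0$ otherwise. By~\eqref{equation.fix}, $\chi_e$
extends to an algebra morphism $A\to\K$. Define
\begin{equation*}
  I_e:=\ker\chi_e \qquad\text{and}\qquad R:=\bigcap_{e\in E}I_e\,.
\end{equation*}
For $x\in M$, let $A_{<x}$ be the two-sided ideal $\K\{y\mid y<_\JJ x\}$.
By linearity, Proposition~\ref{proposition.symbols} shows that, for all
$a\in A$,
\begin{equation}
  \label{equation.triangular}
  ax\equiv\chi_{\lfix x}(a)\,x
  \qquad\text{and}\qquad
  xa\equiv\chi_{\rfix x}(a)\,x \pmod{A_{<x}}\,.
\end{equation}
Hence $xR\subseteq A_{<x}$ for all $x$, and $R$ is nilpotent. Moreover, the
matrix $(\chi_e(f))_{e,f\in E}$ is unitriangular, so the $\chi_e$ induce an
isomorphism $A/R\cong\K^E$. When $\K$ is a field, $R$ is therefore the
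radical of $A$, and the simple modules are the one-dimensional
representations $\chi_e$.

A decomposition of the identity into orthogonal idempotents can always be
lifted modulo a nilpotent ideal~\cite[\S21]{Lam}. We may thus fix orthogonal
idempotents $(p_e)_{e\in E}$ of $A$ such that
\begin{equation*}
  \sum_{e\in E}p_e=1 \qquad\text{and}\qquad \chi_f(p_e)=\delta_{e,f}\,.
\end{equation*}
Any such family will do. Over a field, the \emph{Cartan matrix} of $A$ has by
definition the entries $\dim p_eAp_f$, and the \emph{quiver} of $A$ has vertex
set $E$ and $\dim\big(p_eRp_f/p_eR^2p_f\big)$ arrows from $e$ to $f$.

\section{The Cartan matrix and the quiver}
\label{section.main}

We now give bases, indexed by elements of $M$, for the two spaces just
introduced. The Cartan matrix is treated in Section~\ref{ss.cartan}. In
Section~\ref{ss.factorizations} we restate the definition of the elements
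which label the arrows, and in Section~\ref{ss.quiver} we compute the quiver.

\subsection{The Cartan matrix}
\label{ss.cartan}

Here we follow the argument of~\cite[Section~3.4]{DHST}, which requires no
special choice of the $p_e$. For $e,f\in E$, put
\begin{equation*}
  C_{e,f}:=\{x\in M\mid \lfix x=e,\ \rfix x=f\}\,.
\end{equation*}

\begin{theorem}[\cite{DHST}]
  \label{theorem.cartan}
  The elements $b_x:=p_exp_f$, for $x\in C_{e,f}$, form a basis of $p_eAp_f$.
  In particular, over any field, the Cartan matrix of $\K M$ is
  $(|C_{e,f}|)_{e,f\in E}$.
\end{theorem}

\begin{proof}
  By~\eqref{equation.triangular} we have $b_x\equiv x$ modulo $A_{<x}$, so
  $(b_x)_{x\in M}$ is a basis of $A$. Each of its members lies in one summand
  of $A=\bigoplus_{e,f}p_eAp_f$, and the claim follows.
\end{proof}

\subsection{Factorizations}
\label{ss.factorizations}

We recall the terminology of~\cite[Section~3.5]{DHST}.

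\begin{definition}
  Let $x\in C_{e,f}$. A factorization $x=uv$ is \emph{non-trivial} when
  $eu\ne e$ and $vf\ne f$, and $x$ is \emph{c-irreducible} when it has no such
  factorization. We write $Q_{e,f}$ for the set of non-idempotent
  c-irreducible elements of $C_{e,f}$, and $Q$ for the union of these sets.
\end{definition}

The conditions on the symbols, on idempotency, and on factorizations can be
expressed by a single formula.

\begin{lemma}
  \label{lemma.sets}
  Let $e,f\in E$, and put $U:=eM\setminus\{e\}$ and $V:=Mf\setminus\{f\}$.
  Then
  \begin{equation*}
    Q_{e,f}=(U\cap V)\setminus UV\,.
  \end{equation*}
\end{lemma}

\begin{proof}
  Take $x\in(U\cap V)\setminus UV$ and set $e'=\lfix x$. From $ex=x$ we get
  $e'\le_\JJ e$, that is $e'=ee'\in eM$. Since $e'x=x\notin UV$, this forces
  $e'=e$. Symmetrically $\rfix x=f$. Hence both sides are contained in
  $C_{e,f}$.

  Now let $x\in C_{e,f}$, so that $x=ex=xf$. Then $x\in U\cap V$ if and only
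  if $x\notin\{e,f\}$, which by Proposition~\ref{proposition.symbols} means
  that $x$ is not idempotent. A non-trivial factorization $x=uv$ gives
  $x=(eu)(vf)\in UV$. Conversely, a factorization $x=uv$ with $u\in U$ and
  $v\in V$ is non-trivial, because $eu=u\ne e$ and $vf=v\ne f$.
\end{proof}

\subsection{The Ext-quiver}
\label{ss.quiver}

We come to the main theorem.

\begin{theorem}[\cite{DHST}]
  \label{theorem.quiver}
  Let $M$ be a finite $\JJ$-trivial monoid and $e,f\in E$. The classes of the
  elements $p_exp_f$, for $x\in Q_{e,f}$, form a basis of
  $p_eRp_f/p_eR^2p_f$, and they coincide with the classes of the elements
  $p_e(x-x^\omega)p_f$.

  In particular, over any field, the quiver of $\K M$ has vertex set $E$ and
  exactly one arrow for each $x\in Q$, going from $\lfix x$ to $\rfix x$.
\end{theorem}

The proof uses the following lemma twice.

\begin{lemma}
  \label{lemma.ring}
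  Let $I$ and $J$ be two-sided ideals of a $\K$-algebra, and let $p$ and $q$
  be idempotents with $1-p\in I$ and $1-q\in J$. Then $a\mapsto paq$ induces a
  linear isomorphism
  \begin{equation*}
    \frac{I\cap J}{IJ}\ \xrightarrow{\ \sim\ }\ \frac{pI\cap Jq}{(pI)(Jq)}\,.
  \end{equation*}
\end{lemma}

\begin{proof}
  The map is well defined, and it is onto because $a\mapsto paq$ fixes each
  element of $pI\cap Jq\subseteq I\cap J$. For $a\in I\cap J$ we have
  \begin{equation}
    \label{equation.sandwich}
    a-paq=(1-p)\,a+pa\,(1-q)\in IJ\,.
  \end{equation}
  So if $paq$ lies in $(pI)(Jq)\subseteq IJ$, then $a\in IJ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.quiver}]
  Let $U$ and $V$ be as in Lemma~\ref{lemma.sets}. Every $\chi_g$ with
  $g\in E$ vanishes on $p_eI_e$, so $p_eI_e\subseteq R\subseteq I_e$.
  Multiplying on the left by $p_e$, and arguing symmetrically on the right, we
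  get
  \begin{equation*}
    p_eI_e=p_eR \qquad\text{and}\qquad I_fp_f=Rp_f\,.
  \end{equation*}
  On the other hand, $I_e$ is spanned by the elements $u-\chi_e(u)1$ for
  $u\in M$, and $e\,(u-\chi_e(u)1)$ equals $0$ if $eu=e$, and $eu$ otherwise.
  With the symmetric statement, this gives
  \begin{equation*}
    eI_e=\K U \qquad\text{and}\qquad I_ff=\K V\,.
  \end{equation*}
  Apply Lemma~\ref{lemma.ring} to $I_e$ and $I_f$, once with
  $(p,q)=(p_e,p_f)$ and once with $(p,q)=(e,f)$. As
  $p_eR\cap Rp_f=p_eRp_f$, we obtain
  \begin{equation}
    \label{equation.main}
    \frac{p_eRp_f}{p_eR^2p_f}
    \ \xleftarrow{\ \sim\ }\ \frac{I_e\cap I_f}{I_eI_f}
    \ \xrightarrow{\ \sim\ }\ \frac{\K(U\cap V)}{\K(UV)}\,.
  \end{equation}
  The right-hand term has basis $(U\cap V)\setminus UV=Q_{e,f}$. Each $x$ in
  this set lies in $I_e\cap I_f$ and satisfies $exf=x$, so it corresponds to
  $p_exp_f$ on the left. Finally, $x^\omega=x\cdot x^\omega\in I_eI_f$, so
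  $x$ and $x-x^\omega$ have the same class in the middle term.
\end{proof}

We also recover the basis of $R/R^2$ found in~\cite{DHST}, which makes no
reference to the idempotents $p_e$.

\begin{corollary}
  The classes of the elements $x-x^\omega$, for $x\in Q$, form a basis of
  $R/R^2$.
\end{corollary}

\begin{proof}
  By Theorem~\ref{theorem.quiver}, the classes of the $b_y$, for $y\in Q$,
  form a basis of $R/R^2=\bigoplus_{e,f}p_eRp_f/p_eR^2p_f$.
  By~\eqref{equation.main}, for $y\in Q_{e,f}$ the coordinate of $a\in R$ on
  $b_y$ is the coefficient of $y$ in $eaf$. Take $a=x-x^\omega$ with $x\in Q$.
  It lies in $R$ because the $\chi_g$ take only the values $0$ and $1$ on $M$.
  Since $x^\omega<_\JJ x$, its coordinate on $b_y$ vanishes unless
  $y\le_\JJ x$, and equals $1$ for $y=x$. The transition matrix is thus
  unitriangular.
\end{proof}

\begin{example}[$H_0(\mathfrak S_3)$, continued]
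  For $e=\pi_1$ and $f=\pi_2$, one finds $U=V=\{\pi_1\pi_2,w\}$ and
  $UV=\{w\}$. There is thus one arrow from $\pi_1$ to $\pi_2$, labelled by
  $\pi_1\pi_2$. Note that $\K(U\cap V)$ has rank $2$, whereas $p_eRp_f$ has
  rank $1$: it is only the quotients in~\eqref{equation.main} which agree. For
  $e=f=\pi_1$, one has $V=\{\pi_2\pi_1,w\}$ and $U\cap V=UV=\{w\}$, so there
  is no loop at $\pi_1$.
\end{example}

\end{document}
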